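\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{ }[subsection]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
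\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Meixner matrix ensembles of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rotation invariant random Hermitian matrix $\mX$ is a Meixner ensemble if $\E((\mX-\mY)^2|\mX+\mY)$ is a quadratic polynomial in $\mX+\mY$, where $\mY$ is an independent copy of $\mX$. Bryc and Letac classified these ensembles in size $2$. We solve their system of partial differential equations in every size $n$ and extend the classification, assuming only second moments. The binomial, Poisson, negative binomial and Gaussian ensembles are the only ones of their types, and for $n\ge3$ all hyperbolic ensembles are scalar. The Laplace transforms of gamma type are negative powers of explicit polynomials of degree at most $n$, and every such degree occurs. We give an inequality that decides which polynomials occur, outside a set of positive codimension. The exact range of exponents is found only in degree at most $2$.
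\end{abstract}

\maketitle

\section{Introduction}

Laha and Lukacs \cite{LL} showed that one regression property singles out six families of laws on the line: binomial, Poisson, negative binomial, Gaussian, gamma and hyperbolic. The property is that $\E((X-Y)^2|X+Y)$ is quadratic in $X+Y$ for i.i.d. $X,Y$. Anshelevich asked for the matrix analogue (see \cite[Section 1]{BL}), and Bryc and Letac \cite{BL} gave his question the following form.

Fix $n\ge2$. Let $V$ be the space of $n\times n$ Hermitian matrices over the reals, the complex numbers or the quaternions, and let $\beta=1,2,4$ accordingly. Its real dimension is $N=n+\beta n(n-1)/2$. The \emph{rotations} of $V$ are the maps $x\mapsto UxU^*$, where $U$ is respectively orthogonal, unitary or symplectic. An \emph{ensemble} is a rotation invariant law on $V$, or a random matrix with such a law.

\begin{definition}
An ensemble $\mX$ with finite second moments is a \emph{Meixner ensemble} if there are $A,B,C\in\RR$ such that
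\begin{equation}\label{ME}
\E((\mX-\mY)^2|\mS)=A\mS^2+B\mS+C\mI,
\end{equation}
where $\mY$ is an independent copy of $\mX$ and $\mS=\mX+\mY$.
\end{definition}

This class is preserved by the \emph{affine transformations} $\mX\mapsto s\mX+t\mI$, $s\ne0$. A non-degenerate (that is, non-constant) Meixner ensemble can be standardized so that $\E\mX=0$ and $\E\mX^2=\mI$. Then \eqref{ME} becomes
\begin{equation}\label{MEab}
\E((\mX-\mY)^2|\mS)=\frac{2}{1+2a}(\mI+b\mS+a\mS^2),
\end{equation}
and the signs of $a$ and $b^2-4a$ distinguish six types. An ensemble is \emph{trivial} if it equals $\xi\mI$ for a real random variable $\xi$.

The main theorem of Bryc and Letac \cite[Theorem 5.1]{BL} lists the Meixner ensembles for $n=2$, under the hypothesis that the Laplace transform is finite on an open set. For $n\ge3$ they gave examples and a system of partial differential equations (PDEs), and left open both its solution and the classification. We know of no later progress on these problems.

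Here we treat all $n$, with no hypothesis on the Laplace transform. Five of the six types are determined completely and explicitly (Theorem \ref{main}). In particular, the non-trivial hyperbolic ensemble found in \cite{BL} has no counterpart for $n\ge3$.

The gamma type is larger than the known examples suggest. Those come from the negative powers of quadratic polynomials studied by Letac and Weso\l owski \cite{LW}. We show that for all $c_1,\dots,c_n\ge0$ and all $p\ge p_0(n,\beta)$ there is a Meixner ensemble with
\begin{equation}\label{newgamma}
\E e^{-\tr(\theta\mX)}=\Big(\E\prod_{j=1}^n\big(1+c_j(\mU\theta\mU^*)_{jj}\big)\Big)^{-p},
\end{equation}
where $\mU$ is Haar distributed. Every ensemble of gamma type has this form, up to an affine transformation, if complex $c_j$ are allowed. Theorem \ref{gamma} gives a necessary condition on these parameters, which is sufficient for large $p$ except possibly on its boundary. That boundary and the exact range of $p$ are the parts of the classification that we do not settle.

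The construction of \eqref{newgamma} uses ideas from two other subjects. Borcea, Br\"and\'en and Liggett \cite{BBL} proved that the symmetric exclusion process preserves stable polynomials, and we use this to prove that the polynomial in \eqref{newgamma} is hyperbolic after homogenization. Wei \cite{Wei}, answering a question of Scott and Sokal \cite{SS}, proved that large negative powers of hyperbolic polynomials are Laplace transforms. We adapt the saddle point argument of \cite{Wei} to polynomials that need not be hyperbolic.

Section \ref{S2} translates \eqref{ME} into PDEs. Section \ref{S3} describes the examples, and Section \ref{S4} solves the PDEs. The classification is proved in Section \ref{S5} and the results on gamma ensembles in Section \ref{S6}. Section \ref{S7} returns to the questions posed in \cite{BL}.

\section{Laplace transforms}\label{S2}

We write $\tr$ for the real part of the trace, and put $\ip xy=\tr(xy)$ and $\gamma=\beta/2$. Let $E_k$ be the diagonal projection on the first $k$ coordinates. Let $L(\theta)=\E e^{\ip\theta\mX}$, and let $\Theta$ be the interior of $\{L<\infty\}$. For an orthonormal basis $(e_\alpha)$ of $V$, define the matrices
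\[
\partial f=\sum_\alpha f'[e_\alpha]\,e_\alpha,\qquad
\partial^2f=\sum_{\alpha,\alpha'}f''[e_\alpha,e_{\alpha'}]\,e_\alpha e_{\alpha'}.
\]
For complex valued $f$ they lie in $V\otimes_\RR\CC$. In \cite{BL}, $\partial^2f$ is denoted by $\Psi(f'')(\mI)$. Its trace is the Laplacian $\Delta f$, and
\[
\partial^2e^{\ip\theta x}=x^2e^{\ip\theta x},\qquad
\partial^2e^g=e^g\big(\partial^2g+(\partial g)^2\big).
\]

The equations below come from \cite[Sections 2 and 4]{BL}. The new point is that exponential moments are automatic.

\begin{proposition}\label{reduce}
Let $\mX$ be a non-degenerate Meixner ensemble. Then $0\in\Theta$, and the standardization of $\mX$ satisfies \eqref{MEab} for some $a,b$. Put $p=1/(4a)$ if $a\ne0$. After an affine transformation, the following holds near $0$:
\[
\begin{array}{lll}
L=f^{-p},&\partial^2f=\partial f,&\text{if } b^2>4a,\ a\ne0;\\
L=f^{-p},&\partial^2f=0,&\text{if } b^2=4a>0;\\
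L=f^{-p},&\partial^2f=-\frac14f\,\mI,&\text{if } b^2<4a;\\
L=e^f,&\partial^2f=\partial f,&\text{if } a=0,\ b\ne0;\\
L=e^f,&\partial^2f=\mI,&\text{if } a=b=0.
\end{array}
\]
Conversely, an ensemble whose Laplace transform has one of these forms near $0$, with $p\ne-1/2$, is a Meixner ensemble.
\end{proposition}

\begin{proof}
Standardize $\mX$. The function $\psi(\theta)=\log\E e^{i\ip\theta\mX}$ is $C^2$ near $0$. Multiplying \eqref{ME} by $e^{i\ip\theta\mS}$ and taking expectations gives
\[
2(1-A)\partial^2\psi=4A(\partial\psi)^2+2iB\,\partial\psi-C\mI .
\]
At $\theta=0$ this says $C=2(1-A)$. We have $\partial\psi=-\Sigma\theta+o(|\theta|)$, where $\Sigma\ne0$ is the covariance operator. If $A=1$, the terms of first order give $B=0$, and those of second order give $(\Sigma\theta)^2=0$ for all $\theta$, which is false. So $A\neq1$, and \eqref{MEab} holds with $a=A/C$, $b=B/C$.

If $a\ne0$, then $g=\exp(-4a\psi-ib\tr\theta)$ satisfies $\Delta g=n(4a-b^2)g$. If $a=0$, then $\Delta\psi-2ib\,\psi'[\mI]=-n$. Solutions of these elliptic equations are real analytic. Hence the characteristic function is analytic near $0$, and therefore $0\in\Theta$ \cite[Chapter 7]{Lukacs}.

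When $0\in\Theta$, the same computation and the uniqueness theorem for Laplace transforms show that \eqref{ME} is equivalent to
\begin{equation}\label{Keq}
2(1-A)\partial^2K=4A(\partial K)^2+2B\,\partial K+C\mI,\qquad K=\log L,
\end{equation}
near $0$. For standardized $\mX$ this reads $\partial^2K=\mI+2b\,\partial K+4a(\partial K)^2$.

If $a\ne0$, the function $f=\exp(-4aK-b\tr\theta)$ satisfies $\partial^2f=(b^2-4a)f\mI$, and $f^{-p}$ is the Laplace transform of $\mX+pb\mI$. A dilation turns $b^2-4a$ into $0$ or $\pm1/4$. In the case $+1/4$ we replace $f$ by $e^{\tr\theta/2}f$, which is another translation. If $a=0$ and $b\ne0$, we pass to $\mX/(2b)+\mI/(4b^2)$. Conversely, each listed equation has the form \eqref{Keq} with $A=1/(2p+1)$ or $A=0$.
\end{proof}

For an entire function $f$ that is real on $V$ and has $f(0)=1$, put
\[
\Omega(f)=\{x\in V:\ f(sx)>0\text{ for }0\le s\le1\}.
\]
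The next lemma is standard; compare \cite[Section 2]{SS}.

\begin{lemma}\label{domain}
Suppose that $L=f^{-p}$ near $0$, with $f$ as above and $p\ne0$. Then $\Theta=\Omega(f)$ and $|L|=|f|^{-p}$ on the tube $\Theta+iV$. If $p<0$, then $\Theta=V$. If $p>0$, then $f$ satisfies the \emph{ridge inequality}
\begin{equation}\label{ridge}
|f(x+iy)|\ge f(x)\qquad(x\in\Omega(f),\ y\in V).
\end{equation}
\end{lemma}

\begin{proof}
By analyticity, $f=L^{-1/p}>0$ on the convex set $\Theta$. A finite endpoint of $\{s:s\theta\in\Theta\}$ is a singular point of $s\mapsto L(s\theta)$ \cite[Chapter 7]{Lukacs}, so $f$ vanishes there. Thus $\Theta=\Omega(f)$. If $p<0$ there is no such endpoint, because $L(\theta)\ge e^{\ip\theta{\E\mX}}$.

The function $\log|L|+p\log|f|$ is real analytic on the connected dense subset of the tube where $Lf\ne0$. It vanishes near $0$, hence on all of that subset. Finally, \eqref{ridge} follows from $|L(x+iy)|\le L(x)$.
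\end{proof}

\begin{lemma}\label{corner}
In Lemma \ref{domain}, suppose that $\mX$ is an ensemble, $p>0$, and $\partial^2f=\la\,\partial f+cf\mI$. Let $u(s)=f(sE_1)$ and $J=\{s:sE_1\in\Theta\}$. Then $u$ is positive and log-concave on $J$, vanishes at the finite endpoints of $J$, and satisfies
\[
u''\ge\la u'+cu\quad\text{on }J.
\]
The inequality is strict throughout $J$ unless $\mX$ is trivial.
\end{lemma}

\begin{proof}
Only the inequality needs proof. Let $\E_s$ be expectation under the law tilted by $e^{s\mX_{11}}$, and let $M=\E_s\mX$. At $\theta=sE_1$,
\[
\partial^2f=u\,\big[p^{-2}M^2-p^{-1}(\E_s\mX^2-M^2)\big].
\]
The tilted law is invariant under conjugation by $\diag(-1,1,\dots,1)$, so $M_{1j}=0$ for $j>1$. The $(1,1)$ entry therefore gives
\[
\la u'+cu=u''-\frac up\sum_{j>1}\E_s|\mX_{1j}|^2 .
\]
If the sum vanishes, every matrix in the support of $\mX$ commutes with $E_1$. By invariance it commutes with all rotations of $E_1$, so it is scalar.
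\end{proof}

\section{Examples of Meixner ensembles}\label{S3}

\subsection{Binomial, Poisson and negative binomial ensembles}
For $0\le k\le n$, let $\mu_k$ be the law of the random projection $\Pi_k=\mU E_k\mU^*$, and let $\Phi_k$ be its Laplace transform. Then
\begin{equation}\label{Phi}
\begin{gathered}
\partial^2\Phi_k=\partial\Phi_k,\qquad \Phi_k(\theta+t\mI)=e^{kt}\Phi_k(\theta),\\
e^{\tr\theta}\Phi_k(-\theta)=\Phi_{n-k}(\theta).
\end{gathered}
\end{equation}
A mixture of the $\mu_k$ is called a Bernoulli ensemble. Adding a fixed, Poisson or negative binomial number of independent copies of it gives the ensembles of \cite[Sections 3.1--3.3]{BL}. Their Laplace transforms are
\begin{align}
L&=\Big(\sum_{k=0}^nq_k\Phi_k\Big)^m,&& \sum_{k=0}^nq_k=1,\quad m\in\{1,2,\dots\},\label{bin}\\
L&=\exp\sum_{k=1}^nq_k(\Phi_k-1),\label{poi}\\
L&=\left(\frac{1-\sum_{k=1}^nq_k}{1-\sum_{k=1}^nq_k\Phi_k}\right)^p,&&\sum_{k=1}^nq_k<1,\quad p>0,\label{nb}
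\end{align}
where all $q_k\ge0$.

\subsection{Gaussian and hyperbolic ensembles}
Rotation invariant Gaussian laws are Meixner ensembles, since $\mX-\mY$ is then independent of $\mS$.

Let $\calJ_\nu(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$ be the normalized Bessel function, $\nu\ge0$. Its zeros are real and simple, and its first positive zero $j_\nu$ increases strictly with $\nu$ \cite[Chapter XV]{Watson}. For $n=2$ and every $p>0$, \cite[Section 3.6]{BL} constructs the \emph{exceptional hyperbolic ensemble}. After a dilation, its Laplace transform in terms of the eigenvalues of $\theta$ is
\begin{equation}\label{exc}
L(\theta)=\calJ_{(\beta-1)/2}\big((\theta_1-\theta_2)/2\big)^{-p}.
\end{equation}
For $0<k<n$, each diagonal entry of $\Pi_k$ has the beta law with parameters $k\gamma$ and $(n-k)\gamma$. Poisson's integral for $J_\nu$ therefore gives
\begin{equation}\label{bessel}
\Phi_k(isE_1)=e^{is/2}\calJ_{(k\beta-1)/2}(s/2)\qquad\text{when }n=2k.
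\end{equation}

\subsection{Gamma ensembles}
For $0\le k\le n$ and a polynomial $P(t)=\sum_{k=0}^nc_kt^k$, define
\[
h_k(\theta)=\E\prod_{j=1}^k(\mU\theta\mU^*)_{jj},\qquad f_P=\sum_{k=0}^nc_kh_k .
\]
The function $\theta_{11}\cdots\theta_{kk}$ is annihilated by $\partial^2$, because distinct diagonal matrix units have product zero. Averaging over rotations gives $\partial^2h_k=0$. The diagonal entries of $\mU\theta\mU^*$ are exchangeable, so
\begin{equation}\label{appell}
h_k(\theta+t\mI)=\sum_{j=0}^k\binom kj t^jh_{k-j}(\theta).
\end{equation}
Hence $f_P(t\mI)=P(t)$, and translating $P$ by $t$ translates $f_P$ by $t\mI$.

For $1\le d\le n$, let $\calP_d$ be the set of real polynomials of degree $d$ with $P(0)=1$ and $P>0$ on $[0,\infty)$. We regard it as an open subset of $\RR^d$.

\begin{definition}\label{defgamma}
For $P\in\calP_d$, let $\La(P)$ be the set of $p>0$ for which there is a law on $V$ with
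\[
\E e^{-\ip\theta\mX}=f_P(\theta)^{-p}\quad\text{near }\theta=0.
\]
This law is the \emph{gamma ensemble} with parameters $P,p$.
\end{definition}

It is a Meixner ensemble by Proposition \ref{reduce}. For $d=1$ we have $\La(P)=(0,\infty)$, and we obtain the trivial gamma ensembles.

Let $\calR_d$ be the set of $P\in\calP_d$ for which $f_P$ satisfies \eqref{ridge}. By the Tarski--Seidenberg theorem $\calR_d$ is semi-algebraic, so its boundary has dimension less than $d$.

\begin{theorem}\label{gamma}
Let $2\le d\le n$ and $P\in\calP_d$.
\begin{enumerate}
\item[(i)] If $p\in\La(P)$, then $P\in\calR_d$ and $p\ge(N-2)/(2d-2)$.
\item[(ii)] If $P$ is an interior point of $\calR_d$, then $\La(P)$ contains all sufficiently large $p$.
\item[(iii)] There is $p_0=p_0(n,\beta)$ such that $[p_0,\infty)\subset\La(P)$ whenever $P+c$ has only real roots for some constant $c\ge0$.
\item[(iv)] If $d\le3$ and $\La(P)\ne\emptyset$, then $P$ satisfies the condition in (iii). If $d=2$ and $P$ has real roots, then $\La(P)=[N/2-1,\infty)$.
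\end{enumerate}
\end{theorem}

The proof is in Section \ref{S6}. Taking $P(t)=\prod(1+c_jt)$ in (iii) gives \eqref{newgamma}. The case $d=2$ belongs to the theory of \cite{LW} and is included for completeness.

\section{The system of PDEs}\label{S4}

\begin{theorem}\label{pde}
For each equation below, the rotation invariant solutions that are analytic near $0$ form a complex vector space of dimension $n+1$. A basis, indexed by $0\le k\le n$, is
\[
\begin{array}{ll}
\Phi_k&\text{for }\ \partial^2f=\partial f,\\
h_k&\text{for }\ \partial^2f=0,\\
e^{-i\tr\theta/2}\,\Phi_k(i\theta)&\text{for }\ \partial^2f=-\frac14f\,\mI.
\end{array}
\]
\end{theorem}

\begin{proof}
The listed functions are solutions; in the last case this follows from $(\Pi_k-\mI/2)^2=\mI/4$. Their restrictions to $\RR\mI$ are linearly independent. So it suffices to show that an invariant analytic solution of $\partial^2f=\la\,\partial f+cf\mI$ with $f(t\mI)=O(t^{n+1})$ is zero.

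To a polynomial $q$ on $V$ associate the constant coefficient differential operator with symbol $q$. Let $\ell(q)$ be the value at $0$ of this operator applied to $f$. By the equation, $\ell$ vanishes on the ideal $\mathcal I$ generated by the coordinates of $x^2-\la x-c\mI$. With $\pi_j=\tr x^j$, this ideal contains
\[
\ip{x^j}{x^2-\la x-c\mI}=\pi_{j+2}-\la\pi_{j+1}-c\pi_j\qquad(j\ge0).
\]
So each $\pi_j$ is congruent modulo $\mathcal I$ to an affine function of $\pi_1$.

The elementary symmetric function of degree $n+1$ in the $n$ eigenvalues is zero. By Newton's formulas, $\pi_1^{n+1}$ is therefore a linear combination of products of at most $n$ of the $\pi_j$. Every invariant polynomial is a polynomial in the $\pi_j$, so it is congruent to a polynomial of degree at most $n$ in $\pi_1$.

Now $\ell(\pi_1^j)$ is the $j$th derivative of $f(t\mI)$ at $0$, which vanishes for $j\le n$. Thus $\ell$ vanishes on invariant polynomials. Since $f$ is invariant, $\ell(q)$ does not change when $q$ is averaged over rotations. Hence $\ell=0$ and $f=0$.
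\end{proof}

\section{Meixner ensembles on $n\times n$ matrices}\label{S5}

\begin{theorem}\label{main}
Let $n\ge2$ and $\beta\in\{1,2,4\}$. Let $\mX$ be a non-degenerate Meixner ensemble with parameters $a,b$ in \eqref{MEab}, and put $p=1/(4a)$ if $a\ne0$. Up to an affine transformation, the following holds.
\begin{enumerate}
\item[(i)] If $a<0$, then $m=-p$ is an integer and $\mX$ is a binomial ensemble \eqref{bin}.
\item[(ii)] If $a=0$ and $b\ne0$, then $\mX$ is a Poisson ensemble \eqref{poi}.
\item[(iii)] If $b^2>4a>0$, then $\mX$ is a negative binomial ensemble \eqref{nb}.
\item[(iv)] If $a=b=0$, then $\mX$ is Gaussian.
\item[(v)] If $b^2=4a>0$, then $\mX$ is a gamma ensemble of Definition \ref{defgamma}.
\item[(vi)] If $b^2<4a$, then either $\mX=\xi\mI$ where $\xi$ has a hyperbolic Meixner law, or $n=2$ and $\mX$ is the exceptional ensemble \eqref{exc}.
\end{enumerate}
Conversely, all these ensembles are Meixner ensembles.
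\end{theorem}

Theorem \ref{pde} supplies the possible Laplace transforms. We restrict their coefficients by examining them at infinity.

\subsection{Linear combinations of the $\Phi_k$}

\begin{lemma}\label{signs}
Let $F=\sum c_k\Phi_k$ with real $c_k$. If $F$ is bounded below on $V$ by a linear function, then $c_1,\dots,c_n\ge0$. If $F>0$, then also $c_0\ge0$.
\end{lemma}

\begin{proof}
The maximum of $\ip{2E_k-\mI}{x}$ over projections $x$ of rank $j$ is $k-|j-k|$. So $t^{-1}\log\Phi_j(t(2E_k-\mI))\to k-|j-k|$ as $t\to\infty$. Along this ray $\Phi_k$ dominates the other $\Phi_j$, and it grows exponentially if $k\ge1$.
\end{proof}

\begin{lemma}\label{limit}
Let $F=\sum c_k\Phi_k$ with complex $c_k$, and suppose that $F$ is not a multiple of $\Phi_0$ or of $\Phi_n$. There are real diagonal matrices $\eta_l$ and constants $C_l\ne0$ such that
\[
C_lF(\eta_l+zE_1)\to g(z)\quad\text{locally uniformly on }\CC .
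\]
Here $g(z)=1+\omega e^z$ with $\omega\ne0$ if at least two $c_k$ are nonzero, and $g(z)=e^{z/2}\calJ_{(\beta-1)/2}(iz/2)$ otherwise.
\end{lemma}

\begin{proof}
We indicate the matrix size by a superscript. Let $k\ge1$ and $s\to+\infty$. The beta law of $(\Pi_k)_{nn}$ gives
\[
\E e^{s(\Pi_k)_{nn}}\sim\frac{\Gamma(n\gamma)}{\Gamma(k\gamma)}\,e^ss^{-(n-k)\gamma},
\]
which is also true for $k=n$. Tilt $\mu_k$ by $e^{sx_{nn}}$. Any weak limit of the tilted laws is carried by projections with $x_{nn}=1$, and is invariant under rotations of the first $n-1$ coordinates. So it is the law of $\Pi_{k-1}^{(n-1)}\oplus1$. By \eqref{Phi} we obtain, locally uniformly in $w\in\CC^{n-1}$,
\[
e^{-s}s^{n\gamma}F\big(\diag(w,s)-(\gamma\log s)\mI\big)\to
\sum_{k=1}^nc_k\frac{\Gamma(n\gamma)}{\Gamma(k\gamma)}\Phi^{(n-1)}_{k-1}(\diag w).
\]
Tilting by $e^{-sx_{nn}}$ gives in the same way
\[
F\big(\diag(w,-s)+(\gamma\log s)\mI\big)\to
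\sum_{k=0}^{n-1}c_k\frac{\Gamma(n\gamma)}{\Gamma((n-k)\gamma)}\Phi^{(n-1)}_{k}(\diag w).
\]
These two operations delete the first and the last coefficient respectively, and multiply the others by positive numbers.

Suppose that $c_jc_k\ne0$, $j<k$, and the coefficients between them vanish. Apply the first operation $j$ times and the second $n-k$ times. The result is a nonzero multiple of $1+\omega e^{w_1+\dots+w_{k-j}}$, with $\omega\neq0$. If $c_k$ is the only nonzero coefficient, apply the operations $k-1$ and $n-k-1$ times, to reach a nonzero multiple of $\Phi_1^{(2)}$. In both cases set $w=(z,0,\dots,0)$ and replace the iterated limit by a diagonal sequence. Formula \eqref{bessel} identifies the second limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The converse follows from Proposition \ref{reduce} and Section \ref{S3}. For the direct part, normalize $\mX$ as in Proposition \ref{reduce} and expand by Theorem \ref{pde}. In every case $f$ is entire.

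\smallskip
(i) \emph{Case $a<0$.} Here $L=f^m$, where $m>0$ and $f=\sum q_k\Phi_k$. By Lemma \ref{domain}, $f>0$ on $V$, the function $L$ is entire, and $|L|=|f|^m$. Lemma \ref{signs} gives $q_k\ge0$, and $f(0)=1$ gives $\sum q_k=1$.

Since $\mX$ is non-degenerate, Lemma \ref{limit} applies to $f$. Both possible limits $g$ have a simple zero. By Hurwitz's theorem, so does $z\mapsto f(\eta_l+zE_1)$ for large $l$. At that point the entire function $L(\eta_l+zE_1)$ vanishes to order $m$, so $m$ is an integer.

\smallskip
(ii) \emph{Case $a=0$, $b\ne0$.} Here $\log L=f=\sum q_k\Phi_k$ with $\sum_{k=0}^nq_k=0$. Lemma \ref{domain}, applied to $e^{-f}$, shows that this holds on all of $V$. Jensen's inequality and Lemma \ref{signs} give $q_1,\dots,q_n\ge0$.

\smallskip
(iii) \emph{Case $b^2>4a>0$.} Here $L=f^{-p}$ with $f=\sum c_k\Phi_k$. Lemma \ref{corner} gives $u'(0)\le u''(0)\le u'(0)^2$, so $u'(0)\notin(0,1)$. Replacing $\mX$ by $-\mX-p\mI$ replaces $c_k$ by $c_{n-k}$ and $u'(0)$ by $1-u'(0)$. We may therefore assume $u'(0)\le0$.

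Since $e^{-s}u'(s)$ is nondecreasing on $J$, we have $u\ge1$ on $J\cap(-\infty,0]$. So $J$ has no finite left endpoint, and $\E e^{s\mX_{11}}\le1$ for all $s\le0$. It follows that $\mX_{11}\ge0$, and by invariance $\mX$ is positive semidefinite. Hence $f(t\mI)\ge1$ for $t\le0$, and letting $t\to-\infty$ gives $c_0\ge1$.

Put $q_k=-c_k/c_0$ for $k\geq 1$ and $\nu=\sum_{k\ge1}q_k\mu_k$. Note that $1-\sum q_k=1/c_0>0$. Expand $f^{-p}$ by the binomial series near $t\mI$, where $t$ is so negative that $\sum|q_k|e^{kt}<1$. By uniqueness of Laplace transforms, the law of $\mX$ is
\[
c_0^{-p}\sum_{j\ge0}\frac{(p)_j}{j!}\,\nu^{*j},\qquad (p)_j=p(p+1)\cdots(p+j-1).
\]
The series converges in total variation after multiplication by $e^{t\tr x}$.

If a sum $x$ of projections is a projection, then $\tr x^2=\tr x$ forces the summands to be mutually orthogonal. For two or more independent, uniformly distributed nonzero projections this has probability zero. So for $k\ge1$ the probability that $\mX$ is a projection of rank $k$ equals $c_0^{-p}pq_k$. Thus $q_k\ge0$.

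\smallskip
(iv) \emph{Case $a=b=0$.} The function $\log L-(\tr\theta)^2/2$ is annihilated by $\partial^2$, so it is a polynomial by Theorem \ref{pde}. By Marcinkiewicz's theorem \cite[Chapter 7]{Lukacs}, a real random variable with a polynomial cumulant function is Gaussian. This applies to every $\ip\theta\mX$.

\smallskip
(v) \emph{Case $b^2=4a>0$.} Here $L(-\theta)=f_P(\theta)^{-p}$, where $P$ is real, $P(0)=1$ and $1\le\deg P\le n$. Apply Lemma \ref{corner} to $-\mX$. The function $u$ is convex on $J$, and after changing the sign of $\mX$ if necessary, $u'(0)\ge0$. Then $u\ge1$ on $J\cap[0,\infty)$. As in (iii), $\mX$ is positive semidefinite, so $P\ge1$ on $[0,\infty)$.

\smallskip
(vi) \emph{Case $b^2<4a$.} Here $f(\theta)=e^{-i\tr\theta/2}F(i\theta)$ with $F=\sum c_k\Phi_k$. Since $f$ is real, \eqref{Phi} gives $c_{n-k}=\overline{c_k}$, so Lemma \ref{limit} applies to $F$. By \eqref{ridge}, $F(\eta+zE_1)\ne0$ whenever $\eta\in V$ and $\Im z\in J$. By Hurwitz's theorem,
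\begin{equation}\label{strip}
g(z)\ne0\quad\text{when }\Im z\in J.
\end{equation}

Suppose that at least two $c_k$ are nonzero. The zeros of $1+\omega e^z$ are spaced by $2\pi i$, so $J=(s_0,s_0+T)$ with $T\le2\pi$. Put $v(s)=\sin(\pi(s-s_0)/T)$. Both $u$ and $v$ vanish at the ends of $J$, and therefore
\[
\int_J\Big(u''+\frac u4\Big)v\,ds=\Big(\frac14-\frac{\pi^2}{T^2}\Big)\int_Juv\,ds\le0 .
\]
By Lemma \ref{corner}, $\mX=\xi\mI$. The law of $\xi$ is then given by \cite{LL}.

Suppose that only one $c_k$ is nonzero. Then $n=2k$ and $F=\Phi_k$. By \eqref{bessel}, the right endpoint of $J$ is $2j_{(k\beta-1)/2}$. But $g$ vanishes at $2ij_{(\beta-1)/2}$, so \eqref{strip} gives $j_{(k\beta-1)/2}\le j_{(\beta-1)/2}$. Hence $k=1$ and $n=2$, and $L$ is \eqref{exc}.\qed

\section{Existence of gamma ensembles}\label{S6}

\subsection{Real roots}
A polynomial in $z\in\CC^n$ is \emph{stable} if it is identically zero or has no zero with all $\Im z_i>0$. It is \emph{multi-affine} if it has degree at most one in each variable. Let $s_{ij}$ exchange the $i$th and $j$th variables, and let $\one=(1,\dots,1)$. We use the following facts, which are proved in \cite[Sections 2 and 4]{Wagner}.
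\begin{enumerate}
\item[(S1)] Stability is preserved by limits in bounded degree, real translations, positive scalings of variables, differentiation, and setting variables equal to real numbers.
\item[(S2)] (Grace--Walsh--Szeg\H o.) A symmetric multi-affine $G$ is stable if $G(t\one)$ has only real roots.
\item[(S3)] (\cite{BBL,BB}.) If $G$ is multi-affine and stable, so is $(1-\tau)G+\tau s_{ij}G$ for $0\le\tau\le1$.
\end{enumerate}

\begin{proposition}\label{real}
If a nonzero real polynomial $P$ of degree at most $n$ has only real roots, so does $t\mapsto f_P(x+t\mI)$ for every $x\in V$.
\end{proposition}

\begin{proof}
By invariance it suffices to consider $f(x)=f_P(\diag x)$, $x\in\RR^n$. Let subscripts on $f$ denote partial derivatives. If $e\in V$ is a unit vector supported on the entries $(i,j)$ and $(j,i)$, $i\ne j$, then second order perturbation of distinct eigenvalues gives $f_P''[e,e]=(f_i-f_j)/(x_i-x_j)$. The $(i,i)$ entry of $\partial^2f_P=0$ is therefore
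\[
f_{ii}+\gamma\sum_{j\ne i}\frac{f_i-f_j}{x_i-x_j}=0 .
\]
As $f$ is symmetric, this says $T_i^2f=0$, where
\[
T_i=\frac{\partial}{\partial x_i}+\gamma\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}
\]
are Dunkl's operators. They commute \cite{Dunkl}. Directly from their definition,
\[
\sum_iT_i=\sum_i\frac\partial{\partial x_i},\qquad
\sum_ix_iT_i=\sum_ix_i\frac\partial{\partial x_i}+\gamma\calL,\qquad \calL=\sum_{i<j}(1-s_{ij}).
\]

Put $G(x,z)=\exp(\sum z_iT_i)f(x)$. This polynomial is multi-affine in $z$, and satisfies $T_iG=\partial G/\partial z_i$ and $G(x,t\one)=f(x+t\one)$. It is invariant under simultaneous permutations of $x$ and $z$, so $\calL$ acts on it in the same way in either set of variables. With $D_x=\sum x_i\,\partial/\partial z_i$ and $\calL$ acting on $z$, we get
\begin{equation}\label{euler}
\sum_ix_i\frac{\partial G}{\partial x_i}=(D_x-\gamma\calL)G .
\end{equation}

Fix $x$. By \eqref{euler}, $g_r=G(rx,\cdot)$ solves the linear equation
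\[
\frac{dg_r}{dr}=\Big(D_x-\frac\gamma r\calL\Big)g_r\qquad(r>0)
\]
in the space of multi-affine polynomials. Let $W_\eps$ be the solution operator from $r=\eps$ to $r=1$. By the Lie--Trotter formula, $W_\eps$ is a limit of products of real translations and of the operators in (S3). So it preserves stability.

In the inner product that makes the monomials orthonormal, $\calL$ is positive semidefinite. Hence $\|W_\eps\|\le e^{\|D_x\|}$ for all $\eps\in(0,1)$. Since $g_1=W_\eps g_\eps$ and $g_\eps\to g_0$, we have $g_1=\lim_{\eps\to0}W_\eps g_0$. The polynomial $g_0$ is symmetric and $g_0(t\one)=P(t)$, so it is stable by (S2). Thus $g_1$ is stable, and $g_1(t\one)=f(x+t\one)$ has only real roots.
\end{proof}

\begin{proposition}\label{simple}
If $2\le d\le n$ and $x\in V\setminus\{0\}$, then $t=0$ is not a multiple root of $h_d(x+t\mI)$.
\end{proposition}

\begin{proof}
Suppose that it is. By \eqref{appell}, we may lower $d$ until the multiplicity is exactly two. Take $x$ diagonal, construct $G$ from $h_d$ as above, and write $G(x,\cdot)=\sum G_j$ with $G_j$ homogeneous of degree $j$ in $z$. Since $G$ is jointly homogeneous of degree $d$, \eqref{euler} gives
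\begin{equation}\label{graded}
D_xG_{j+1}=(d-j+\gamma\calL)G_j .
\end{equation}

The lowest nonzero $G_j$ is stable by (S1). Being homogeneous, it has no zero in $(0,\infty)^n$. In particular it does not vanish at $\one$, so it is $G_2$. After changing the sign of $G$ if necessary, $G_2=\sum_{i<j}a_{ij}z_iz_j$ with $a_{ij}\ge0$. Put $a_{ji}=a_{ij}$ and $a_{ii}=0$.

By \eqref{graded}, $D_xG_2=0$, that is, $\sum_ja_{ij}x_j=0$ for all $i$. Consequently $G_2(x)=0$ and $G_2(s_{ij}x)=-a_{ij}(x_i-x_j)^2$. Evaluating \eqref{graded} for $j=2$ at $z=x$ gives
\[
3G_3(x)=\gamma\sum_{i<j}a_{ij}(x_i-x_j)^2 .
\]
On the other hand, $\eps^{-6}G(x,\eps^2x+\eps^3t\one)\to G_2(\one)t^2+G_3(x)$ as $\eps\downarrow0$. The limit has real roots, so $G_3(x)\le0$. Hence $x_i=x_j$ whenever $a_{ij}>0$, and so $x_i\sum_ja_{ij}=0$. Thus $G_2$ does not involve any variable $z_l$ for which $x_l\ne0$.

Choose $i,j,l$ with $a_{ij}>0$ and $x_l\ne0$. Let $a_{ilm}$ be the coefficient of $z_iz_lz_m$ in $G_3$. Comparing the coefficients of $z_iz_l$ in \eqref{graded} gives
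\[
\sum_mx_ma_{ilm}=-\gamma\sum_ma_{im}\ne0 .
\]
So $x_ma_{ilm}\ne0$ for some $m$, and $i,j,l,m$ are distinct. In $\partial G/\partial z_i$ put $z_j=\eps^2w_1$, $z_l=\eps w_2$, $z_m=\eps w_3$, and set the other variables to zero. Dividing by $\eps^2$ and letting $\eps\downarrow0$, we find that $a_{ij}w_1+a_{ilm}w_2w_3$ is stable. This is false, since $w_2w_3$ takes every non-real value when $w_2,w_3$ range over the upper half-plane.
\end{proof}

We recall G\aa rding's theorem \cite{Garding}. A real homogeneous polynomial $H$ is \emph{hyperbolic} in the direction $e$ if $H(e)>0$ and $H(x+te)$ has only real roots for every real $x$. The cone $\{x:H(x+te)>0\text{ for all }t\ge0\}$ is then convex, it is the component of $\{H>0\}$ containing $e$, and $H$ is hyperbolic in every direction in this cone.

From now on $2\le d\le n$ and $h=h_d$. By Proposition \ref{real}, $h$ is hyperbolic in the direction $\mI$. Let $\calC$ be its cone. By Proposition \ref{simple}, $\overline\calC$ contains no line. Moreover, if $x\in\partial\calC\setminus\{0\}$, then $h(x+t\mI)$ has $d-1$ negative roots. So $h_{d-1}(x)$ and $h_{d-2}(x)$ are positive, and $\calC$ coincides with $\{h>0\}$ near $x$.

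\begin{lemma}\label{planes}
Let $x\in\overline\calC\setminus\{0\}$ and $y\notin\RR x$.
\begin{enumerate}
\item[(i)] The polynomial $s\mapsto h(sx+y)$ is nonzero, and its roots are real and simple.
\item[(ii)] If $x\in\partial\calC$ and $h'(x)[y]=0$, then $h''(x)[y,y]<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h$ vanishes on the plane spanned by $x$ and $y$. By Proposition \ref{simple}, the number of negative roots of $h(w+t\mI)$ is then constant as $w\ne0$ moves in this plane. It is $d-1$ at $x$ and $0$ at $-x$, a contradiction.

By G\aa rding's theorem and a passage to the limit, $s\mapsto h(sx+y+\eps\mI)$ has only real roots for small real $\eps$. Let $s_0$ be a root of order $m$ for $\eps=0$. Since $h'(s_0x+y)[\mI]\ne0$, it splits into the $m$ branches of $(s-s_0)^m\sim c\eps$, with $c\ne0$. These are real for both signs of $\eps$ only if $m=1$. This proves (i).

For (ii), apply the same argument to $t\mapsto h(x+\eps\mI+ty)$ at $t=0$. Now only $\eps>0$ is allowed, and we get $m\le2$. So $h''(x)[y,y]\ne0$. The sign is negative because a tangent line does not meet the open convex set $\calC$.
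\end{proof}

\subsection{Consequences of the ridge inequality}
Let $P\in\calP_d$, $f=f_P$ and $\Omega=\Omega(f)$. Define $t_0$ and $\kappa$ by
\[
P(t-t_0)=c_d\,(t^d+\kappa t^{d-2}+\text{lower terms}).
\]
For $x\in\Omega$ and $y\in V$ write
\[
\frac{f(x+ty)}{f(x)}=\prod_{j=1}^d(1+\la_jt),\qquad
Q_x(y)=\sum_j\la_j^2=-(\log f)''(x)[y,y].
\]

\begin{lemma}\label{shape}
Let $P\in\calR_d$.
\begin{enumerate}
\item[(i)] The set $\Omega$ is convex and $f=0$ on $\partial\Omega$.
\item[(ii)] We have $\kappa\le0$ and $\calC\subset\Omega\subset\calC-t_0\mI$. If $\kappa<0$, then $\overline\Omega\subset\calC-t_0\mI$.
\item[(iii)] The form $Q_x$ is positive definite, and $\max_j|\la_j|^2\le C_dQ_x(y)$ with $C_d$ depending only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding \eqref{ridge} at $y=0$ gives $Q_x\ge0$. Let $x,x'\in\Omega$. As long as the triangle with vertices $0,sx,sx'$ lies in $\Omega$, the minimum of $f$ on it is attained at a vertex. This minimum is bounded away from zero for $s\le1$, so by continuity in $s$ the triangle stays in $\Omega$ up to $s=1$. Thus $\Omega$ is convex. Its definition then gives $f=0$ on $\partial\Omega$, so $\Omega$ is a component of $\{f>0\}$.

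(ii) Since $P>0$ on $[0,\infty)$, convexity gives $\Omega+t\mI\subset\Omega$ for $t\ge0$. Fix a traceless $y\ne0$, and for $r\ge0$ put
\[
\rho(r)=\inf\{t:\ ry+(t-t_0)\mI\in\Omega\}.
\]
We have $\rho(r)<\infty$, because $f>0$ on the segment from $t\mI$ to $ry+t\mI$ when $t$ is large. The function $\rho$ is convex. It equals the largest real root of $f(ry+(t-t_0)\mI)$ whenever there is a real root.

The roots of $h(y+t\mI)$ are real and simple. Let $\tau$ be the largest. Since $f(x-t_0\mI)=c_d(h+\kappa h_{d-2}+\cdots)(x)$, the implicit function theorem gives
\[
\rho(r)-\tau r=-\frac\kappa r\,\frac{h_{d-2}(y+\tau\mI)}{d\,h_{d-1}(y+\tau\mI)}+O(r^{-2})\qquad(r\to\infty).
\]
A convex function on $[0,\infty)$ that tends to zero is nonnegative and nonincreasing. So $\kappa\le0$ and
\[
0\le\rho(r)-\tau r\le\rho(0)<t_0,
\]
with the first inequality strict if $\kappa<0$. Now $ry+t\mI\in\calC$ exactly when $t>\tau r$, which gives the two inclusions. They imply $\overline\Omega+\eps\mI\subset\Omega$ for $\eps>0$, and the last assertion follows.

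(iii) Consider the real polynomials $g(t)=\prod_{j=1}^d(1+\la_jt)$ with $\max|\la_j|=1$ and $|g(t)|\ge g(\Re t)$ for $|t|<1$. They form a compact set, on which $\sum\la_j^2\ge0$. If this sum were zero, then $\log g=\alpha_1t+\alpha_mt^m+\cdots$ with $m\ge3$ and $\alpha_m\ne0$. The inequality would give $\alpha_m(\cos m\phi-\cos^m\phi)\ge0$ for all $\phi$. But this expression has opposite signs at $\pi/m$ and $2\pi/m$.

So $\sum\la_j^2$ has a positive minimum on this set. By (i) and \eqref{ridge}, rescaling $y$ gives the asserted bound. If $Q_x(y)=0$, then $f$ is constant on the line $x+\RR y$. This line lies in $\Omega$, so $y=0$ by (ii).
\end{proof}

The next lemma adapts the argument that Wei \cite[Section 3]{Wei} gave for homogeneous hyperbolic polynomials.

\begin{lemma}\label{saddle}
Suppose that for some $\delta>0$,
\begin{equation}\label{strong}
|f(x+iy)|^2\ge f(x)^2\big(1+\delta Q_x(y)\big)\qquad(x\in\Omega,\ y\in V),
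\end{equation}
and that $P\in\calR_d$. Then $\La(P)\supset[p_1,\infty)$, where $p_1$ depends only on $N,d,\delta$.
\end{lemma}

\begin{proof}
The power $f^{-p}$ is holomorphic on the convex tube $\Omega+iV$. For $p\ge N+1$ put
\[
q(\xi)=(2\pi)^{-N}\int_Ve^{\ip{x+iy}\xi}f(x+iy)^{-p}\,dy .
\]
By \eqref{strong} the integral converges absolutely. The function $q$ is real and continuous, and by Cauchy's theorem it does not depend on $x\in\Omega$.

Suppose that $\ip v\xi<0$ for some $v\in\calC$. Taking $x=sv$ gives
\[
|q(\xi)|\le \mathrm{const}\cdot e^{s\ip v\xi}f(sv)^{-p}(\det Q_{sv})^{-1/2}.
\]
Both $f(sv)$ and $\det Q_{sv}$ are positive rational functions of $s$. Letting $s\to\infty$ gives $q(\xi)=0$.

Now let $\xi$ be interior to the dual cone of $\calC$. By Lemma \ref{shape}, $\ip x\xi-p\log f(x)$ attains a minimum in $\Omega$. At that point $\ip y\xi=p\sum\la_j$. Use coordinates in which $Q_x(y)=|y|^2$, and replace $y$ by $y/\sqrt p$. Then $q(\xi)$ is a positive multiple of
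\[
\int_{\RR^N}e^{i\sqrt p\sum\la_j}\Big(\prod_j\big(1+i\la_j/\sqrt p\big)\Big)^{-p}dy .
\]
By Lemma \ref{shape}(iii), on bounded sets the integrand is
\[
\exp\big(-|y|^2/2+O(|y|^3/\sqrt p)\big)
\]
for large $p$, with a constant depending only on $d$. By \eqref{strong}, its modulus is at most $(1+\delta|y|^2/p)^{-p/2}$, which decreases in $p$ and is integrable for $p=N+1$. So the integral tends to $(2\pi)^{N/2}$ at a rate depending only on $N,d,\delta$. In particular it is positive for $p\ge p_1$.

The dual cone is the closure of its interior, since $\overline\calC$ contains no line. Hence $q\ge0$ everywhere. A bounded continuous integrable function with nonnegative Fourier transform has an integrable transform. Fourier inversion therefore gives $\int e^{-\ip x\xi}q(\xi)\,d\xi=f(x)^{-p}$ on $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{gamma}}

\begin{proof}[Proof of (i)]
Lemma \ref{domain} gives $P\in\calR_d$. We use the continuity theorem: a finite pointwise limit of Laplace transforms of positive measures on an open set is again such a transform. Since $\calC\subset\Omega$ and $r^{-d}f(rx)\to c_dh(x)$ as $r\to\infty$, the function $h^{-p}$ is a Laplace transform on $\calC$.

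Fix $x\in\partial\calC\setminus\{0\}$, and let $w$ range over a complement of $\RR x$ in $\ker h'(x)$. This complement has dimension $N-2$. As $\eps\to0$,
\[
\eps^{-2}h(rx+\eps w+\eps^2s\mI)\to d\,h_{d-1}(x)\,r^{d-1}s+\tfrac12r^{d-2}h''(x)[w,w].
\]
By Lemma \ref{planes}(ii), a linear change of $s$ and $w$ turns the limit into $r^{d-2}(rs-|w|^2)$. Consequently
\[
\phi(r,s,w)=\big(r^{d-2}(rs-|w|^2)\big)^{-p}=\int e^{-r\xi-s\eta-w\cdot\zeta}\,d\sigma(\xi,\eta,\zeta)
\]
on the cone $\{r>0,\ rs>|w|^2\}$, for some positive measure $\sigma$.

We conclude by Shanbhag's argument \cite{Shanbhag}. Since $\phi$ decreases along the rays of this cone, $\sigma$ is carried by the dual cone, where $4\xi\eta\ge|\zeta|^2$. So $4\phi_{rs}-\Delta_w\phi\ge0$. At $(1,1,0)$ this reads $4(d-1)p^2-2(N-2)p\ge0$.
\end{proof}

\begin{proof}[Proof of (ii)]
We verify \eqref{strong}. Lemma \ref{shape}(ii) holds for all polynomials near $P$, so $\kappa<0$. Move the origin of $V$ to $-t_0\mI$ and divide $f$ by $c_d$. Then $\overline\Omega\subset\calC$, and the homogenization of $f$ is
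\[
H(x,s)=s^df(x/s)=h(x)+\kappa s^2h_{d-2}(x)+O(s^3).
\]

\emph{Step 1: there is $M>0$ such that $|x+ty|\le M$ whenever $x\in\Omega$, $y\in V$, $t\notin\RR$ and $f(x+ty)=0$.}

Otherwise there are such zeros $z_l=x_l+t_ly_l$ with $|z_l|\to\infty$. Choose an orthonormal basis $\xi_l,\eta_l$ of the plane spanned by $(x_l,1)$ and $(y_l,0)$, with $\xi_l$ a positive multiple of $(x_l,1)$. Along a subsequence, $\xi_l\to\xi=(x,s)$, $\eta_l\to\eta=(w,\sigma)$, and $(z_l:1)\to(z:0)$ in complex projective space. Then $h(z)=0$. Also $x\in\overline\calC\setminus\{0\}$, and $x\in\calC$ if $s\ne0$.

The vector $(z,0)$ lies in the complexification of the plane $W$ spanned by $\xi$ and $\eta$. We may take $z$ real. This is clear if $W\not\subset V\times\{0\}$, and otherwise it follows from Lemma \ref{planes}(i).

The distinct zeros $(z_l:1)$ and $(\bar z_l:1)$ thus have the same limit, so the differential of $H$ at $(z,0)$ vanishes on $W$. As $H$ has no term linear in $s$, we get $h'(z)[x]=h'(z)[w]=0$. Lemma \ref{planes}(i) forces $z\in\RR x$. Therefore $x\in\partial\calC$, $s=0$, and the limit zero is $\xi$. Now
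\[
H(\xi+t\eta)=\big(\tfrac12h''(x)[w,w]+\kappa\sigma^2h_{d-2}(x)\big)t^2+O(t^3).
\]
Since $w\perp x$ and $\kappa<0$, the coefficient of $t^2$ is negative by Lemma \ref{planes}(ii). For small fixed $\eps$ and large $l$, the polynomial $H(\xi_l+t\eta_l)$ therefore has exactly two zeros in $|t|<\eps$, and is negative at $t=\pm\eps$. It is positive at $t=0$, so both zeros are real. This contradicts the choice of $z_l$.

\emph{Step 2: \eqref{strong} holds with $\delta=1$ if $|x|\ge3M$ or $|y|\ge8M$.}

Let $\la=-1/t$ be a non-real $\la_j$. If $|x|\ge3M$, Step 1 gives $|\Re t|\,|y|\ge2M$ and $|\Im t|\,|y|\le M$, so $\Re(\la^2)\ge0$. If $|x|<3M$ and $|y|\ge8M$, it gives $|t|\le1/2$, so $|\la|\ge2$. In both cases the pair $\la,\bar\la$ contributes to $|f(x+iy)/f(x)|^2$ the factor
\[
|1+\la^2|^2\ge1+\max\big(0,\,2\Re(\la^2)\big).
\]
A real $\la_j$ contributes $1+\la_j^2$. The product of all these factors is at least $1+Q_x(y)$.

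\emph{Step 3: \eqref{ridge} is strict for $y\ne0$.}

Let $v=\log f$ on the tube, and put $R(x,y)=\Re v(x+iy)-v(x)\ge0$. Since $\Delta f=0$, we have $\Delta v=-\ip{\partial v}{\partial v}$, the form being extended bilinearly. Hence
\[
\Delta_xR+\ip{\Re\,\partial v(x+iy)+\partial v(x)}{\nabla_xR}=|\nabla_yR|^2 .
\]
Because $R$ is smooth and nonnegative, the right side is locally bounded by a constant times $R$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, for fixed $y$ the zero set of $R(\cdot,y)$ is open, and so is empty or all of $\Omega$. For $y\ne0$, Step 2 excludes the second alternative, as $\Omega$ is unbounded.

\emph{Step 4: the remaining compact set.}

For small $\eps>0$, the polynomial $(P+c_d\eps)/(1+c_d\eps)$ is also interior to $\calR_d$. So Step 3 and Lemma \ref{shape}(iii) apply to $f+\eps$, on a domain that contains $\overline\Omega$. By compactness there is $c>0$ such that
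\[
|f(x+iy)+\eps|\ge f(x)+\eps+c|y|^2\qquad(x\in\overline\Omega,\ |x|\le3M,\ |y|\le8M).
\]
Hence $|f(x+iy)|^2\ge f(x)^2+c^2|y|^4$ on this set. Since $|f(x+iy)|^2$ is an even polynomial in $y$, for $x\in\Omega$ in the same range we also have
\[
|f(x+iy)|^2\ge f(x)^2\big(1+Q_x(y)\big)-c'|y|^4
\]
with some $c'>0$. A convex combination of these bounds gives \eqref{strong} with $\delta=c^2/(c^2+c')$. Lemma \ref{saddle} completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose first that $P$ has only real roots. By Proposition \ref{real}, $H(x,s)=s^df(x/s)$ is hyperbolic in the direction $(\mI,0)$. Its cone contains $(0,1)$, since $P>0$ on $[0,\infty)$. So it contains the connected set $\Omega\times\{1\}$. By G\aa rding's theorem all $\la_j$ are real, and
\[
|f(x+iy)/f(x)|^2=\prod_j(1+\la_j^2)\ge1+Q_x(y)\ge1 .
\]
Lemma \ref{saddle} applies with $\delta=1$. Let $p_0$ be the largest of the resulting values of $p_1$ for $d\le n$.

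In general, put $\widetilde P=(P+c)/(1+c)\in\calP_d$. Near $0$,
\begin{equation}\label{mixture}
f_P^{-p}=\sum_{j\ge0}\frac{(p)_j}{j!}\,\frac{c^j}{(1+c)^{p+j}}\,f_{\widetilde P}^{-p-j}.
\end{equation}
For $p\ge p_0$ this is a mixture of Laplace transforms of probability measures.
\end{proof}

\begin{proof}[Proof of (iv)]
If $\La(P)\ne\emptyset$, Lemma \ref{shape} shows that $\kappa\le0$ and that $P(t-t_0)$ has a root $t\ge0$. For $d=2$, the roots of $P$ are therefore real. For $d=3$, the minimum of $P(t-t_0)$ on $[0,\infty)$ is attained at the critical point $\sqrt{-\kappa/3}$, and equals $-c$ for some $c\ge0$. Then $P+c$ has a multiple real root, so all its roots are real.

Finally, let $d=2$ and let $P$ have real roots. Then $P=(1+c)(1+t/t_0)^2-c$ with $c\ge0$ and $t_0>0$. By Propositions \ref{real} and \ref{simple}, $h_2$ is a non-degenerate Lorentz form on $V$. By Gindikin's theorem \cite[Theorem VII.3.1]{FK}, $h_2^{-p}$ is the Laplace transform on $\calC$ of a positive measure for all $p\ge N/2-1$. So $h_2(\mI+\theta/t_0)^{-p}$ is the transform of a probability measure, and \eqref{mixture} gives $p\in\La(P)$. Part (i) excludes smaller $p$.
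\end{proof}

\begin{remark}
Applying the main theorem of \cite{Wei} to $H$ in the proof of (iii) gives the explicit value $p_0=4096(N+1)^2$.
\end{remark}

\section{Additional observations}\label{S7}

\subsection{The questions of Bryc and Letac}
Several questions listed in \cite[Section 6.5]{BL} now have answers for every $n$.

The solutions of the homogeneous systems that are analytic at zero form a space of dimension $n+1$, by Theorem \ref{pde}. The binomial, Poisson and negative binomial ensembles are characterized by their regression identities up to affine transformations, by Theorem \ref{main}(i)--(iii). An ensemble with $\E((\mX-\mY)^2|\mS)=2\mI$ is Gaussian, by Theorem \ref{main}(iv).

Finally, let $f$ be the Laplace transform of a non-degenerate Bernoulli ensemble. The proof of Theorem \ref{main}(i) shows that $f^m$, $m>0$, is a Laplace transform only for integer $m$. So the J\o rgensen set of the ensemble is $\{1,2,\dots\}$.

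\subsection{Unresolved questions}
What remains open in the classification concerns gamma ensembles of degree at least three.

\begin{question}
What is $\La(P)$ for $d\ge3$? Theorem \ref{gamma} leaves a bounded interval of exponents undecided, even for $n=3$ and $P(t)=(1+t)^3$.
\end{question}

\begin{question}
For $d\ge4$, which boundary points of $\calR_d$ have $\La(P)\ne\emptyset$? Is there a simple description of $\calR_d$ in terms of the roots of $P$?
\end{question}

\end{document}
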